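# Quantum cluster variables are not positive in the scattering atlas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expansions of quantum cluster variables in all chambers of the quantum scattering diagram of a skew-symmetrizable matrix. These expansions are known to be positive in the classical limit and in the skew-symmetric case. We show that positivity fails in general, already in rank three. For any two positive integers neither of which divides the other, we also give a counterexample of rank four whose symmetrizer takes only these two values. The condition is sharp for multilinear coefficients, which are positive whenever the entries of the symmetrizer are totally ordered by divisibility. In our examples, no pointed basis containing the initial cluster monomials and their Donaldson–Thomas transforms has positive structure constants. The positivity conjecture for expansions in seeds is not decided here.

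## 1. Introduction

The purpose of this paper is to decide whether the strong form of cluster positivity provided by scattering diagrams extends to skew-symmetrizable quantum cluster algebras.

Positivity of Laurent expansions was conjectured by Fomin and Zelevinsky [FZ]. It was proved by Lee and Schiffler for skew-symmetric matrices [LS], and by Gross, Hacking, Keel and Kontsevich for skew-symmetrizable ones [GHKK]. The second proof gives more. Seeds correspond to certain chambers of a scattering diagram, a cluster variable has an expansion at every general point of this diagram, and all these expansions are positive. One speaks of positivity in the *scattering atlas*.

For the quantum cluster algebras of Berenstein and Zelevinsky [BZ] with a skew-symmetric exchange matrix, Davison proved positivity in seeds [Da], and Davison and Mandel proved it in the scattering atlas [DM]. For skew-symmetrizable matrices, positivity in seeds remains open in general. Tang has recently obtained it in rank three, using a companion result on the mutation-acyclic case [Ta].

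In the other direction, Lee, Li, Rupel and Zelevinsky found quantum greedy elements of rank two with a negative coefficient [LLRZ]. Negative wall functions and theta functions appear in [CFM, Na]. None of these examples is a cluster variable, so they leave the following question open.

**Question 1.** *Is every skew-symmetrizable quantum cluster variable positive in the scattering atlas?*

We have not seen this stated as a conjecture. It is, however, the statement which an extension of the proofs of [GHKK, DM] to these cluster variables would establish. We show that the answer is negative.

### The framework and the method

Following Kontsevich and Soibelman [KS], we encode the diagram in one series $\Phi$, the path-ordered product from the positive chamber to the negative chamber. The expansion of an initial cluster variable $X_i$ in the negative chamber is $\Phi X_i\Phi^{-1}$. Its coefficients are indexed by dimension vectors, and we call a coefficient *multilinear* when its dimension vector has entries in $\{0,1\}$.

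Two ideas from earlier work are used. The first is the primitive wall-crossing formula, applied along a line issuing from the attractor point, as in the flow tree formula of Alexandrov–Pioline and Argüz–Bousseau [AP, AB]. The second is the encoding of a theta function by one additional index, for which see [Ma, CM]. We prove the versions that we need. The new point is to choose oriented cycles in which two large arrows almost cancel, so that a coefficient of a cluster variable reduces to a single non-positive product.

### Main results and organization of the paper

**Theorem 1.1.** *Let*
$$
B=\begin{pmatrix}0&8&-9\\-4&0&3\\3&-2&0\end{pmatrix},\qquad D=\operatorname{diag}(1,2,3),
$$
*with rows and columns indexed by $0,1,2$. In the negative chamber, the quantum cluster variable $X_0$ has the coefficient $q-1+q^{-1}$ in degree $(1,1,1)$.*

The next result determines the symmetrizers for which a multilinear coefficient can fail to be positive.

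**Theorem 1.2.** *For a set $\Omega$ of positive integers, the following statements are equivalent.*

- **(a)** *$\Omega$ is totally ordered by divisibility.*
- **(b)** *For every exchange matrix whose symmetrizer has entries in $\Omega$, all multilinear coefficients of all quantum theta functions are positive at every general point.*
- **(c)** *For every such matrix and every mutable index $i$, all multilinear coefficients of $\Phi X_i\Phi^{-1}$ are positive.*

*If $a,b\in\Omega$ and neither divides the other, then* (c) *fails for a matrix of rank four with symmetrizer $\operatorname{diag}(a,b,b,a)$.*

Section 2 describes the diagram by factorizations of $\Phi$. Section 3 computes its multilinear walls, and Section 4 relates walls to theta functions and cluster variables. The main results are proved in Section 5, together with the consequence for bases (Corollary 5.3). Examples and an independent check of Theorem 1.1 are given in Section 6.

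### Some perspectives

We do not settle the conjecture on positivity in seeds. Nothing below shows that the negative chambers of our examples come from seeds, and in rank three this would contradict [Ta]. Our results show that a proof of that conjecture must distinguish the chambers of seeds from the other chambers. We also do not prove (b) beyond multilinear coefficients.

### Conventions

Put $v=q^{1/2}$ and $\{k\}=v^k-v^{-k}$. An element of $\mathbb Q(v)$ is *positive* if it lies in $\mathbb N[v^{\pm1}]$. Thus $\{k\}/\{d\}$ is positive when $d>0$ divides $k\ge0$.

Let $(\Lambda,\widetilde B)$ be a compatible pair in the sense of [BZ], so that $\widetilde B^{T}\Lambda=(D\ \ 0)$ with $D=\operatorname{diag}(d_i)$ and $d_i>0$. Let $m$ be the number of rows of $\widetilde B$, let $I$ be the set of mutable indices, and let $B=(b_{ij})$ be the principal part. Every skew-symmetrizable $B$, with any chosen symmetrizer $D$, occurs in such a pair.

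The quantum torus has the product $X^aX^b=v^{\Lambda(a,b)}X^{a+b}$ for $a,b\in\mathbb Z^m$, and $X_i=X^{e_i}$. We write $\bar a\in\mathbb Z^I$ for the mutable part of $a$. For $\alpha,\beta\in\mathbb N^I$ and $\theta\in\mathbb R^I$, put
$$
Y^\alpha=X^{\widetilde B\alpha},\qquad \langle\alpha,\theta\rangle=\sum_i d_i\alpha_i\theta_i,\qquad \omega(\alpha,\beta)=\langle\alpha,B\beta\rangle .
$$
The form $\omega$ is skew-symmetric, and $\omega_{ij}=\omega(e_i,e_j)=d_ib_{ij}$ is divisible by $d_i$ and by $d_j$. Compatibility gives
$$
Y^\alpha Y^\beta=v^{\omega(\alpha,\beta)}Y^{\alpha+\beta},\qquad [Y^\alpha,X^a]=\{\langle\alpha,\bar a\rangle\}\,X^{a+\widetilde B\alpha}. \tag{1.1}
$$

We order $\mathbb N^I$ componentwise. In a series $\sum_\alpha c_\alpha X^{a+\widetilde B\alpha}$, we call $c_\alpha$ the *$\alpha$-coefficient*. To work *modulo $\gamma$* is to discard the terms with $\alpha\not\le\gamma$. A point $\theta$ is *general* if $\langle\alpha,\theta\rangle\ne0$ for all nonzero $\alpha\in\mathbb N^I$.

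## 2. Scattering diagrams and factorizations

Let $G$ be the group of series $1+\sum_{\alpha\ne0}c_\alpha Y^\alpha$ over $\mathbb Q(v)$. For $\theta\in\mathbb R^I$, let $G^\theta_+$, $G^\theta_0$ and $G^\theta_-$ be the subgroups in which every nonconstant term has $\langle\alpha,\theta\rangle$ positive, zero and negative, respectively.

We say that $\theta'$ is *$\gamma$-near* $\theta$ if $\langle\alpha,\theta'\rangle$ has the sign of $\langle\alpha,\theta\rangle$ for every $\alpha\le\gamma$ with $\langle\alpha,\theta\rangle\neq0$.

**Lemma 2.1.**

- **(a)** *Every $P\in G$ has a unique factorization $P=P^\theta_+P^\theta_0P^\theta_-$ with factors in $G^\theta_+,G^\theta_0,G^\theta_-$. Modulo $\gamma$, it depends only on $P$ modulo $\gamma$ and on the signs of $\langle\alpha,\theta\rangle$ for $\alpha\le\gamma$.*
- **(b)** *Let $\theta'$ be $\gamma$-near $\theta$, and let $P^\theta_0=Q_+Q_0Q_-$ be the factorization of $P_0^\theta$ at $\theta'$. Then its three factors lie in $G_0^\theta$, and $P_0^{\theta'}\equiv Q_0$ modulo $\gamma$.*

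*Proof.* For $\alpha\neq0$, exactly one factor may carry a term of degree $\alpha$. The $\alpha$-coefficient of the product is the coefficient of this term plus an expression in terms of smaller degree. Induction on the degree gives (a).

The same induction can be carried out inside $G^\theta_0$, so $Q_+,Q_0,Q_-\in G^\theta_0$. Modulo $\gamma$, the product $(P^\theta_+Q_+)\,Q_0\,(Q_-P^\theta_-)$ is then a factorization of $P$ at $\theta'$. This gives (b). ∎

**Lemma 2.2.** *The map sending $P$ to the $\gamma$-coefficient of $\log P$ is additive on $G_0^{B\gamma}$.*

*Proof.* If $\alpha\le\gamma$ and $\langle\alpha,B\gamma\rangle=0$, then $\omega(\alpha,\gamma-\alpha)=0$, so $Y^\alpha$ and $Y^{\gamma-\alpha}$ commute. Hence every bracket in the Baker–Campbell–Hausdorff formula has zero $\gamma$-coefficient. ∎

The initial walls carry the quantum dilogarithms
$$
E_i=\exp\Bigl(\sum_{j\ge1}\frac{(-1)^{j-1}}{j\,\{jd_i\}}\,Y^{je_i}\Bigr).
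$$

**Definition 2.3.** The *Donaldson–Thomas series* is the unique $\Phi\in G$ such that, for every $\gamma\ne0$, the series $\log\Phi_0^{B\gamma}$ and $\sum_i\log E_i$ have the same $\gamma$-coefficient. The *expansion at $\theta$* of a series $S$ is
$$
S^\theta=\Phi^\theta_-\,S\,(\Phi^\theta_-)^{-1}.
$$

Since $\langle\gamma,B\gamma\rangle=0$, the $\gamma$-coefficient of $\log\Phi_0^{B\gamma}$ is that of $\Phi$ plus an expression in terms of smaller degree. So $\Phi$ exists and is unique. By uniqueness, the terms of $\Phi$ supported on a subset $J\subset I$ form the series of the pair obtained by freezing $I\setminus J$.

Definition 2.3 is the usual algebraic description of the consistent scattering diagram whose only incoming walls are the $(e_i^\perp,E_i)$; see [KS], [GHKK, §1] and [DM]. The wall through $\theta$ carries $\Phi_0^\theta$, and $\Phi^\theta_-$ is the path-ordered product from the positive chamber to $\theta$. If all $\theta_i<0$, then $\Phi^\theta_-=\Phi$.

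**Definition 2.4.** For $a\in\mathbb Z^m$, the *theta function* $\vartheta_a$ is the unique series $X^a+\sum_{\beta\ne0}c_\beta X^{a+\widetilde B\beta}$ with the following property: for each $\beta\ne0$, the $\beta$-coefficient of $\vartheta_a^{\,\theta}$ vanishes at $\theta=\bar a+B\beta$.

Existence and uniqueness follow again by induction on the degree. The coefficients depend only on $B$, $D$ and $\bar a$. This agrees with the definition by broken lines, because a broken line ending close to its final exponent has no bend. We shall not use broken lines.

**Lemma 2.5.** *If $\bar a\ge0$, then $\vartheta_a=X^a$.*

*Proof.* A nonzero degree $\beta$ can occur in $(X^a)^\theta$ only if $\langle\beta,\theta\rangle<0$. At $\theta=\bar a+B\beta$ we have $\langle\beta,\theta\rangle=\langle\beta,\bar a\rangle\ge0$. ∎

## 3. Multilinear walls

Throughout this section, $\gamma\in\{0,1\}^I$ is nonzero. We call $\theta$ *$\gamma$-generic* if $\langle\gamma,\theta\rangle=0$ and $\langle\alpha,\theta\rangle\ne0$ for $0<\alpha<\gamma$. For such a point we define $w_\gamma(\theta)$ by
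$$
\Phi_0^\theta\equiv1+w_\gamma(\theta)\,Y^\gamma \quad\text{modulo }\gamma .
$$

Each pair $\{\alpha,\gamma-\alpha\}$ with $0<\alpha<\gamma$ defines a hyperplane in $\gamma^\perp$. Distinct pairs define distinct hyperplanes, because the only $0$–$1$ vectors in the span of $\alpha$ and $\gamma$ are $0$, $\alpha$, $\gamma-\alpha$ and $\gamma$. By Lemma 2.1, $w_\gamma$ is constant on each region cut out by these hyperplanes.

**Lemma 3.1.**

- **(a)** *We have $w_{e_i}=1/\{d_i\}$. If $\gamma$ has at least two nonzero entries, then $w_\gamma$ vanishes at every $\gamma$-generic point which is $\gamma$-near $B\gamma$.*
- **(b)** *Let $\theta^\circ\in\gamma^\perp$ lie on the hyperplane of $\{\alpha,\gamma-\alpha\}$ and on no other. Let $\theta^\pm$ be $\gamma$-generic and $\gamma$-near $\theta^\circ$, with $\pm\langle\alpha,\theta^\pm\rangle>0$. Then*
$$
w_\gamma(\theta^-)-w_\gamma(\theta^+)=\{\omega(\alpha,\gamma)\}\;w_\alpha(\theta^\circ)\,w_{\gamma-\alpha}(\theta^\circ). \tag{3.1}
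$$

*Proof.* **(a)** The first assertion follows from Definition 2.3. For the second, let $\Phi_0^{B\gamma}=Q_+Q_0Q_-$ be the factorization at the given point $\theta$. The series $\log Q_\pm$ have no term of degree $\gamma$. By Lemmas 2.1 and 2.2, $w_\gamma(\theta)$ is therefore the $\gamma$-coefficient of $\log\Phi_0^{B\gamma}$, which is zero.

**(b)** The point $\theta^\circ$ is $\alpha$-generic and $(\gamma-\alpha)$-generic. Put $z=w_\alpha(\theta^\circ)Y^\alpha$ and $z'=w_{\gamma-\alpha}(\theta^\circ)Y^{\gamma-\alpha}$. By Lemma 2.1(b), modulo $\gamma$ we have
$$
\Phi_0^{\theta^\circ}\equiv(1+z)\bigl(1+w_\gamma(\theta^+)Y^\gamma\bigr)(1+z')\equiv(1+z')\bigl(1+w_\gamma(\theta^-)Y^\gamma\bigr)(1+z).
$$
Hence $\bigl(w_\gamma(\theta^-)-w_\gamma(\theta^+)\bigr)Y^\gamma=[z,z']$, and (1.1) gives (3.1). ∎

In particular, if $\omega_{ij}>0$, then
$$
w_{e_i+e_j}(\theta)=\begin{cases}0&\text{if }\theta_i>0,\\[2pt] \dfrac{\{\omega_{ij}\}}{\{d_i\}\{d_j\}}&\text{if }\theta_i<0.\end{cases} \tag{3.2}
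$$

**Proposition 3.2.** *Suppose that the $d_i$ are totally ordered by divisibility, and put $d_\gamma=\min\{d_i:\gamma_i=1\}$. Then $\{d_\gamma\}\,w_\gamma(\theta)$ is positive for every $\gamma$-generic $\theta$.*

*Proof.* We use induction on the number of nonzero entries of $\gamma$, the case of one entry being clear.

Choose a $\gamma$-generic point $\theta'$ which is $\gamma$-near $B\gamma$, such that the segment from $\theta'$ to $\theta$ meets the hyperplanes one at a time. By Lemma 3.1(a), $w_\gamma(\theta')=0$. For each hyperplane which is crossed, name the corresponding pair so that $\langle\alpha,\theta'\rangle>0$. Then $\omega(\alpha,\gamma)=\langle\alpha,B\gamma\rangle\ge0$, and the crossing adds the right side of (3.1).

The integer $\omega(\alpha,\gamma)=\omega(\alpha,\gamma-\alpha)$ is divisible by $d_\alpha$ and by $d_{\gamma-\alpha}$. The smaller of these two numbers is $d_\gamma$; call the larger one $d$. After multiplication by $\{d_\gamma\}$, the added term becomes
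$$
\frac{\{\omega(\alpha,\gamma)\}}{\{d\}}\cdot\{d_\alpha\}w_\alpha(\theta^\circ)\cdot\{d_{\gamma-\alpha}\}w_{\gamma-\alpha}(\theta^\circ).
$$
This is positive by induction. ∎

## 4. Walls, theta functions and cluster variables

Fix an index of $I$, which we denote by $0$, and put $J=I\setminus\{0\}$. Let $\Psi$ be the Donaldson–Thomas series of the pair obtained by freezing $0$. Let $\vartheta$ be the theta function of this pair with leading monomial $Y^{e_0}$. For $\eta\in\mathbb R^J$ and $\beta\in\mathbb N^J$, write $t_\beta(\eta)$ for the $\beta$-coefficient of $\vartheta^{\,\eta}$.

**Proposition 4.1.** *Let $\theta\in\mathbb R^I$ have a general restriction $\eta$ to $J$, and let $\gamma=e_0+\beta$ with $\beta\in\mathbb N^J$.*

- **(a)** *If $\langle\gamma,\theta\rangle=0$, then the $\gamma$-coefficient of $\Phi_0^\theta$ is $t_\beta(\eta)/\{d_0\}$.*
- **(b)** *If $\langle\gamma,\theta\rangle<0$, then the $\gamma$-coefficient of $X_0^{\,\theta}$ is $t_\beta(\eta)$.*

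*Proof.* We discard all terms of degree at least two in the index $0$. Then
$$
\Phi=\Psi\bigl(1+S/\{d_0\}\bigr)
$$
for a unique series $S=\sum_{\beta\in\mathbb N^J} s_\beta Y^{e_0+\beta}$.

First let $\theta$ be arbitrary, with restriction $\eta$. Write
$$
\Psi_-^\eta\, S\,(\Psi_-^\eta)^{-1}=\{d_0\}\,(Z_++Z_0+Z_-),
$$
where the terms are sorted by the sign of $\langle e_0+\beta,\theta\rangle$. Products of two of the $Z$'s are discarded, so
$$
\Phi=\Bigl[\Psi^\eta_+\bigl(1+\Psi^\eta_0Z_+(\Psi^\eta_0)^{-1}\bigr)\Bigr]\cdot\Bigl[\Psi^\eta_0(1+Z_0)\Bigr]\cdot\Bigl[(1+Z_-)\Psi^\eta_-\Bigr]. \tag{4.1}
$$
The three brackets lie in $G^\theta_+$, $G^\theta_0$ and $G^\theta_-$. Hence (4.1) is the factorization of $\Phi$ at $\theta$.

We claim that $S=\vartheta$. Take $\theta=B\gamma$ with $\gamma=e_0+\beta$. Then $\eta$ is the point of Definition 2.4 attached to $\beta$ and to the monomial $Y^{e_0}$. By Lemma 2.2 and (4.1), the $\gamma$-coefficient of $\log\Phi^\theta_0$ is that of $Z_0$. By Definition 2.3, it equals $1/\{d_0\}$ if $\beta=0$ and vanishes otherwise. These are the conditions defining $\vartheta$, which proves the claim.

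Now let $\eta$ be general. Then $\Psi_0^\eta=1$, and (a) follows from (4.1). The series $\Psi_-^\eta$ commutes with $X_0$, so
$$
X_0^{\,\theta}=X_0+[Z_-,X_0].
$$
Since $[Y^\gamma,X_0]=\{d_0\}X^{e_0+\widetilde B\gamma}$, we obtain (b). ∎

**Corollary 4.2.** *Let $\gamma\in\{0,1\}^I$ with $\gamma_i=1$, and let $\theta$ be $\gamma$-generic with $\theta_j<0$ for all $j\ne i$. Then the $\gamma$-coefficient of $\Phi X_i\Phi^{-1}$ is $\{d_i\}\,w_\gamma(\theta)$.*

*Proof.* Take $i$ as the index $0$. Apply Proposition 4.1(a) at $\theta$, and Proposition 4.1(b) at the point obtained by replacing $\theta_i$ by $-1$. ∎

**Remark 4.3.** Every theta function occurs in Proposition 4.1. Given an exchange matrix on $J$ and a vector $g\in\mathbb Z^J$, add an index $0$ with
$$
d_0=1,\qquad b_{j0}=g_j,\qquad b_{0j}=-d_jg_j .
$$
Then the $t_\beta(\eta)$ are the coefficients of $\vartheta_a^{\,\eta}$ for $\bar a=g$. So every coefficient of a quantum theta function is a coefficient of a quantum cluster variable, at a suitable point of a diagram with one more index.

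## 5. Proofs of the main results

In this section $\gamma$ is the vector with all entries equal to $1$. We describe a point $\theta$ by the numbers $x_i=\langle e_i,\theta\rangle=d_i\theta_i$.

### 5.1. Oriented triangles

**Proposition 5.1.** *Let $I=\{0,1,2\}$, and let $\omega_{01}=s$, $\omega_{12}=h$ and $\omega_{20}=r$ with $r>s>h>0$. Then the $\gamma$-coefficient of $\Phi X_0\Phi^{-1}$ is*
$$
\frac{\{h\}\{r-s\}}{\{d_1\}\{d_2\}}.
$$

*Proof.* At $B\gamma$ we have $(x_0,x_1,x_2)=(s-r,\ h-s,\ r-h)$, with signs $(-,-,+)$. Hence $w_\gamma=0$ in this region of $\gamma^\perp$.

We first pass to the region $(+,-,+)$, crossing the hyperplane $x_0=0$ at a point with $x_1<0$. Apply (3.1) with $\alpha=e_1+e_2$, for which $\omega(\alpha,\gamma)=r-s$. By (3.2), we obtain
$$
w_\gamma=\frac{\{r-s\}\{h\}}{\{d_0\}\{d_1\}\{d_2\}}.
$$

We then pass to the region $(+,-,-)$, crossing $x_2=0$ at a point with $x_0>0$. There $w_{e_0+e_1}=0$ by (3.2), so $w_\gamma$ does not change. Corollary 4.2 completes the proof. ∎

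*Proof of Theorem 1.1.* Here $(s,h,r)=(8,6,9)$, and
$$
\frac{\{6\}\{1\}}{\{2\}\{3\}}=\frac{v^3+v^{-3}}{v+v^{-1}}=q-1+q^{-1}. \qquad ∎
$$

### 5.2. Oriented squares

**Proposition 5.2.** *Let $a,b$ be positive integers, with $c=\gcd(a,b)$ and $h=\operatorname{lcm}(a,b)$. Choose $r\in b\mathbb Z$ and $s\in a\mathbb Z$ with $r-s=c$ and $s>h$. Let $I=\{1,2,3,4\}$, $D=\operatorname{diag}(a,b,b,a)$, and*
$$
\omega_{12}=\omega_{34}=h,\qquad \omega_{23}=r,\qquad \omega_{41}=s,\qquad \omega_{13}=\omega_{24}=0 .
$$
*Then $B=D^{-1}(\omega_{ij})$ is an integer matrix, and the $\gamma$-coefficient of $\Phi X_4\Phi^{-1}$ is*
$$
\frac{\{h\}^2\{c\}}{\{a\}\{b\}^2}.
$$
*If neither of $a,b$ divides the other, this coefficient is not positive.*

*Proof.* The integers $r,s$ exist by Bézout's identity, and the integrality of $B$ is immediate. For $t\ge0$, let $\theta(t)\in\gamma^\perp$ be given by
$$
(x_1,x_2,x_3,x_4)=(h-s,\ \ r-h-t,\ \ h-r,\ \ s-h+t).
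$$
Then $\theta(0)=B\gamma$.

Each pair $\{\alpha,\gamma-\alpha\}$ has one member with $\alpha_4=0$. For $\alpha=e_1$, $e_3$, $e_1+e_3$ and $e_1+e_2+e_3$, the number $\langle\alpha,\theta(t)\rangle$ is always negative. For the remaining three members we have
$$
\langle e_2+e_3,\theta(t)\rangle=-t,\qquad \langle e_1+e_2,\theta(t)\rangle=c-t,\qquad \langle e_2,\theta(t)\rangle=r-h-t .
$$
So for $t>0$ the point $\theta(t)$ is $\gamma$-generic, except at $t=c$ and at $t=r-h>c$. For $0<t<c$ it is $\gamma$-near $B\gamma$, and hence $w_\gamma(\theta(t))=0$.

*The crossing at $t=c$.* Here $\alpha=e_1+e_2$ and $\omega(\alpha,\gamma)=c$. Since $x_1<0$ and $x_3<0$, formulas (3.1) and (3.2) show that $w_\gamma$ becomes
$$
\{c\}\left(\frac{\{h\}}{\{a\}\{b\}}\right)^2 .
$$

*The crossing at $t=r-h$.* The jump is a multiple of $w_\delta$, where $\delta=e_1+e_3+e_4$. It is evaluated at a point where $(x_1,x_3,x_4)$ has signs $(-,-,+)$. At $B\delta$ we have $(x_1,x_3,x_4)=(-s,\ h,\ s-h)$, so $w_\delta=0$ in the region $(-,+,+)$. These two regions of $\delta^\perp$ meet along $x_3=0$, at points with $x_4>0$. There $w_{e_4+e_1}=0$ by (3.2). Hence $w_\delta=0$ in both regions, and $w_\gamma$ does not change at $t=r-h$.

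For $t>r-h$, the numbers $x_1,x_2,x_3$ are negative. Corollary 4.2 with $i=4$ now gives the stated coefficient.

Finally, $\{k\}=-v^{-k}(1-q^k)$, so the coefficient is a power of $v$ times
$$
\frac{(1-q^h)^2(1-q^c)}{(1-q^a)(1-q^b)^2}.
$$
If neither of $a,b$ divides the other, then $c$ is smaller than $a$, $b$ and $h$. The expansion in powers of $q$ therefore begins with $1-q^c$. ∎

*Proof of Theorem 1.2.* **(a)⇒(b).** Take a theta function and a general point $\eta$, and add an index $0$ as in Remark 4.3. Since $d_0=1$, the entries of the enlarged symmetrizer are still totally ordered by divisibility.

Let $\beta$ be multilinear. Extend $\eta$ to a point $\theta$ with $\langle e_0+\beta,\theta\rangle=0$. Since $\eta$ is general, $\theta$ is $(e_0+\beta)$-generic. Proposition 4.1(a) gives
$$
t_\beta(\eta)=\{1\}\,w_{e_0+\beta}(\theta),
$$
which is positive by Proposition 3.2.

**(b)⇒(c).** By Lemma 2.5, each $X_i$ is a theta function, and every point of the negative chamber is general.

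**(c)⇒(a)** and the last assertion follow from Proposition 5.2. ∎

### 5.3. Bases with positive structure constants

A *pointed basis* is a family $(P_a)_{a\in\mathbb Z^m}$ of series
$$
P_a=X^a+\sum_{\alpha\neq0}c_{a,\alpha}X^{a+\widetilde B\alpha}.
$$
A product $P_aP_{a'}$ is uniquely a possibly infinite linear combination of the $P_{a+a'+\widetilde B\alpha}$. Its coefficients are the *structure constants* of the basis.

The *Donaldson–Thomas transforms* of the initial cluster monomials are the series $\Phi^{-1}X^a\Phi$ with $\bar a\le0$. They play the role of cluster monomials for the negative chamber.

**Corollary 5.3.** *Take the matrix of Theorem 1.1, or a matrix of Proposition 5.2 whose two weights do not divide one another. No pointed basis containing the initial cluster monomials and their Donaldson–Thomas transforms has only positive structure constants.*

*Proof.* Write $\Phi X_i\Phi^{-1}=\sum_\alpha f_\alpha X^{e_i+\widetilde B\alpha}$, with $i$ chosen so that $f_\gamma$ is not positive. Choose $a$ with $\bar a\le0$ such that $\bar a+e_i+B\alpha\le0$ for all $\alpha\le\gamma$. Then, for suitable integers $k_\alpha$,
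$$
P_{e_i}P_a=\Phi^{-1}\bigl(\Phi X_i\Phi^{-1}\bigr)X^a\,\Phi=\sum_\alpha v^{k_\alpha}f_\alpha\;\Phi^{-1}X^{a+e_i+\widetilde B\alpha}\,\Phi .
$$
For $\alpha\le\gamma$, the last factor is $P_{a+e_i+\widetilde B\alpha}$. The other terms vanish modulo $\gamma$. Hence $v^{k_\gamma}f_\gamma$ is a structure constant. ∎

## 6. Some examples

*Example 6.1: a direct check of Theorem 1.1.* Put $y_i=Y^{e_i}/\{d_i\}$ and $\gamma=(1,1,1)$. We claim that, modulo $\gamma$,
$$
\Phi\equiv\bigl(1+[y_1,y_2]\bigr)(1+y_2)\cdot(1+y_0)(1+y_1).
$$
The quadratic terms of the right side are $y_0y_1$, $y_1y_2$ and $y_2y_0$, as Definition 2.3 requires. At $B\gamma$ we have $(x_0,x_1,x_2)=(-1,-2,3)$. So the first two factors lie in $G_+^{B\gamma}$ and the last two lie in $G_-^{B\gamma}$. The condition in degree $\gamma$ therefore holds as well, which proves the claim.

We now conjugate $X_0$ by the four factors, from right to left, using (1.1). Modulo $\gamma$, this gives
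$$
\Phi X_0\Phi^{-1}\equiv X^{e_0}+X^{e_0+\widetilde Be_0}+(q^3+1+q^{-3})\,X^{e_0+\widetilde B(e_0+e_2)}+(q-1+q^{-1})\,X^{e_0+\widetilde B\gamma}.
$$
The last coefficient is the polynomial found in [LLRZ] for a greedy element of rank two. Remark 4.3 explains how such a coefficient passes from rank two to a cluster variable of rank three.

*Example 6.2: the role of numerical semigroups.* In Proposition 5.1, take $h=\operatorname{lcm}(d_1,d_2)$ and put $\Sigma=\mathbb Nd_1+\mathbb Nd_2$. Then
$$
\frac{1-q^h}{(1-q^{d_1})(1-q^{d_2})}=\sum_{j\in\Sigma}q^j .
$$
So the coefficient in Proposition 5.1 is a power of $v$ times $(1-q^{r-s})\sum_{j\in\Sigma}q^j$. It is positive if and only if $r-s\in\Sigma$.

*Example 6.3: a symmetrizer with two values.* Take $(a,b,r,s)=(2,3,9,8)$ in Proposition 5.2. Then
$$
B=\begin{pmatrix}0&3&0&-4\\-2&0&3&0\\0&-3&0&2\\4&0&-3&0\end{pmatrix},\qquad D=\operatorname{diag}(2,3,3,2).
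$$
The coefficient of $\Phi X_4\Phi^{-1}$ in degree $(1,1,1,1)$ is $v^5-v^3+v+v^{-1}-v^{-3}+v^{-5}$.

## References

[AB] H. Argüz, P. Bousseau, *The flow tree formula for Donaldson–Thomas invariants of quivers with potentials*, Compos. Math. 158 (2022).

[AP] S. Alexandrov, B. Pioline, *Attractor flow trees, BPS indices and quivers*, Adv. Theor. Math. Phys. 23 (2019).

[BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005), 405–455.

[CFM] M.-W. Cheung, J. B. Frías-Medina, T. Magee, *Quantization of deformed cluster Poisson varieties*, arXiv:2007.02479.

[CM] M.-W. Cheung, T. Mandel, *Donaldson–Thomas invariants from tropical disks*, Selecta Math. 26 (2020).

[Da] B. Davison, *Positivity for quantum cluster algebras*, Ann. of Math. 187 (2018), 157–219.

[DM] B. Davison, T. Mandel, *Strong positivity for quantum theta bases of quantum cluster algebras*, Invent. Math. 226 (2021), 725–843.

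[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras I: Foundations*, J. Amer. Math. Soc. 15 (2002), 497–529.

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018), 497–608.

[KS] M. Kontsevich, Y. Soibelman, *Wall-crossing structures in Donaldson–Thomas invariants, integrable systems and mirror symmetry*, arXiv:1303.3253.

[LLRZ] K. Lee, L. Li, D. Rupel, A. Zelevinsky, *Greedy bases in rank 2 quantum cluster algebras*, Proc. Natl. Acad. Sci. USA 111 (2014), 9712–9716.

[LS] K. Lee, R. Schiffler, *Positivity for cluster algebras*, Ann. of Math. 182 (2015), 73–125.

[Ma] T. Mandel, *Scattering diagrams, theta functions, and refined tropical curve counts*, J. London Math. Soc. 104 (2021).

[Na] T. Nakanishi, *Pentagon relation in quantum cluster scattering diagrams*, arXiv:2202.01588.

[Ta] Q. Tang, *Quantum Laurent positivity in rank three*, arXiv:2609.30387.
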